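\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\pa}{\mathbf{PA}_2}
\newcommand{\pas}{\mathbf{PA}_2^\ast}
\newcommand{\CA}{\mathbf{CA}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\ATR}{\mathbf{ATR}_0}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\rL}{\mathbf{L}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\gA}{\mathfrak A}

\begin{document}

\title{Analytic determinacy does not imply $0^\#$ in the
parameter-free 2nd order Peano arithmetic}
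\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pas$ be the 2nd order Peano arithmetic with Comprehension restricted
to formulas without parameters. We prove in $\ZFC$, with no large cardinals,
that $\pas$ has a $\beta$-model in which all lightface $\Sigma^1_1$ games are
determined, although $0^\#$ does not exist and a lightface
$(\omega+2)$-$\Pi^1_1$ game is undetermined. Thus Harrington's theorem and the
Martin--Harrington transfer theorem are unprovable in $\pas$, even if $\ATR$,
bar induction and parameter-free countable choice are added. We also obtain an
$\omega$-model of $\pas+\ACA$ in which all parameter-free games are determined.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Kreisel \cite[\S\,III]{Kr} proposed to examine the part played by parameters
in the axiom schemata of the second order Peano arithmetic $\pa$. For the
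Comprehension schema $\CA$ this leads to the theory $\pas$, which keeps only
the parameter-free instances of $\CA$. Kanovei and Lyubetsky \cite{KL} proved
that $\pas$ is a proper subtheory of $\pa$, and remains so when $\Sigma^1_2$
Comprehension with parameters, $\CA(\mathbf\Sigma^1_2)$, is added. The level
at which Comprehension fails was later controlled in \cite{Git,KL2}. These
results do not affect consistency strength, since $\pas$ and $\pa$ are
equiconsistent \cite{Fr,Sch}.

We show that the situation changes when determinacy is added. Let
$\Det(\Sigma^1_1)$ say that all lightface analytic games are determined, and
let $\Det^\ast$ be the schema of determinacy for all games defined without set
parameters. By the theorems of Martin \cite{M70} and Harrington \cite{Ha},
$\Det(\Sigma^1_1)$ is equivalent in $\mathbf{ZF}$ to the existence of $0^\#$.
Martin also derived from $0^\#$ the determinacy of the lightface difference
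classes $\alpha$-$\Pi^1_1$, $\alpha<\omega^2$, see \cite{Ha}. Hence the latter
follows from $\Det(\Sigma^1_1)$. This is the \emph{transfer theorem}.

Determinacy is strong over $\pa$ as well. By Cheng and Schindler \cite{CS},
$\pa+\Det(\Sigma^1_1)$ has at least the consistency strength of
$\ZFC$.\footnote{The version of second order arithmetic in \cite{CS} includes
countable choice, which can be arranged by passing to the reals constructible
from the strategy involved \cite[Chapter VII]{Si}. The proof goes through
Harrington's principle. A preprint of Aguilera and Lubarsky on that principle
is cited in \cite{AKY}; we have not seen it.}
The theory $\pa+\Det^\ast$ has at least the strength of $\ZFC$ + ``$\Ord$ is
Woodin'' \cite{KW}. The following two theorems, both proved in $\ZFC$, show
that this strength is lost together with the parameters in Comprehension.

\begin{theorem}\label{t1}
There is an $\omega$-model of $\pas+\ACA+\Det^\ast$.
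\end{theorem}

This is a short adaptation of an argument of Kechris and Solovay \cite{KS}.
However, the model is not correct about $\Sigma^1_1$ statements, and $\ACA$ is
too weak for the classical theory of analytic sets. Our main result is free of
these defects. Below, $\AC^\ast$ is the parameter-free schema of countable
choice.

\begin{theorem}\label{t2}
In a generic extension of $\rL$ there is a countable $\beta$-model $M$ of
$\pas+\AC^\ast$, containing all constructible reals, in which
\begin{enumerate}
\item[\rm(i)] every lightface $\Sigma^1_1$ game is determined;
\item[\rm(ii)] $0^\#$ does not exist;
\item[\rm(iii)] some lightface $(\omega+2)$-$\Pi^1_1$ game is not determined.
\end{enumerate}
\end{theorem}

Every $\beta$-model satisfies $\ATR$ and the full schema $\BI$ of bar
(transfinite) induction, both with parameters \cite[VII.2]{Si}. The existence
of a countable $\beta$-model of a recursive theory is a $\Sigma^1_2$ statement,
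and $\Sigma^1_2$ sentences true in a $\beta$-model are true. So Shoenfield
absoluteness gives the following.

\begin{corollary}
The theory $\pas+\AC^\ast+\ATR+\BI+\Det(\Sigma^1_1)$ is consistent, provably in
$\ZFC$, and all its $\Sigma^1_2$ theorems are theorems of $\ZFC$. It proves
neither the existence of $0^\#$ nor $(\omega+2)$-$\Pi^1_1$ determinacy.
\end{corollary}

In particular, the equiconsistency of $\pas$ and $\pa$ does not survive the
addition of $\Det(\Sigma^1_1)$. Also, any proof of the transfer theorem, with
or without sharps, has to go beyond $\ATR+\BI$ and parameter-free
Comprehension.

The main step towards Theorem~\ref{t2} is a uniform version of Borel
determinacy, Theorem~\ref{key}. It yields strategies which avoid many
constituents of a coanalytic set at once, with a rank bound for each
constituent that does not depend on the others. Its proof adapts to forcing
notions the pair-of-structures method of Ash and Knight \cite{AK}, in the true
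stages form of Montalb\'an \cite{Mo}; see also the resolution families of Debs
and Saint Raymond \cite{DSR}. We prove what we need of this method. The model
is then obtained by a forcing version of Barwise compactness \cite{Ba}, and
parameter-free Comprehension is verified by permutations, as in \cite{KL}.

\section{Preliminaries}

The axioms of $\pas$ are Peano's axioms, Extensionality, the full Induction
schema, and the schema $\CA^\ast$:
$\exists x\,\forall k\,(k\in x\Leftrightarrow\Phi(k))$, where $\Phi$ has no
other free variables. The schema $\AC^\ast$ is
$\forall k\,\exists x\,\Phi(k,x)\Rightarrow
\exists y\,\forall k\,\Phi(k,(y)_k)$, with the same restriction.

\emph{Reals} are subsets of $\omega$. Other countable objects are coded by
reals in the usual way. A nonempty set $M$ of reals is a \emph{$\beta$-model}
if all $\Sigma^1_1$ formulas with parameters in $M$ are absolute for
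$\langle\omega;M\rangle$.

\emph{Positions} are elements $p,q$ of $\omega^{<\omega}$, \emph{plays} are
elements of $\omega^\omega$, and \emph{strategies} are maps
$\sigma:\omega^{<\omega}\to\omega$. A play or position $x$ \emph{follows} a
strategy $\sigma$ of player I if $x(n)=\sigma(x{\restriction}n)$ for all even
$n$ in its domain. A game is determined in a model if some strategy in the
model wins all plays in the model that follow it. We fix a recursive
enumeration of positions, so that a strategy has finite initial segments.

If $R$ is a binary relation on a set $A$, then $|R|\le\alpha$ means that there
is $r:A\to\alpha$ with $a\mathrel Rb\Rightarrow r(a)<r(b)$. For well-founded
$R$, the least such $\alpha$ is the \emph{rank} $|R|$.

Our ground model is $\rL$, and $\nu^+$ always denotes the successor cardinal in
$\rL$. An \emph{infinitary formula} is a propositional formula in $\rL$, built
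from atoms by $\neg$ and by conjunctions $\bigwedge$ of arbitrary sets of
formulas. Other connectives are abbreviations. A \emph{solution} of a formula,
or of a set of formulas, is a satisfying truth assignment that lies in some
generic extension of $\rL$. \emph{Consistent} means having a solution. This
notion is definable in $\rL$. By product forcing, a conjunction of consistent
formulas with pairwise disjoint sets of atoms is consistent.

An array $\langle\psi_{ab}\rangle_{a,b\in A}\in\rL$ of infinitary formulas
defines, under each assignment, a relation $R$ on $A$. Then $|R|\le\alpha$ is
expressed by the infinitary formula $\bigwedge_a\chi_{a\alpha}$, where
recursively
$\chi_{a\alpha}=\bigvee_{\eta<\alpha}\bigwedge_b
(\psi_{ba}\Rightarrow\chi_{b\eta})$.

\begin{lemma}[boundedness]\label{bd}
Let $\nu$ be an infinite cardinal of $\rL$, and let $\rL_\nu$ contain a formula
$\varphi$ and an array defining $R$. If $R$ is well-founded under every
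solution of $\varphi$, then $|R|\le\nu^+$ under every solution of $\varphi$.
\end{lemma}

\begin{proof}
Consider a solution in $\rL[g]$, and let $g'$ be
$\mathrm{Col}(\omega,\nu)$-generic over $\rL[g]$. In $\rL[g']$ the solutions of
$\varphi$ form a Borel set, and $R$ is a Borel function of the solution. By
$\mathbf\Sigma^1_1$ boundedness in $\rL[g']$, there is $\alpha<\nu^+$ such that
$|R|\le\alpha$ under all solutions. This is a $\mathbf\Pi^1_1$ statement, so it
remains true in $\rL[g][g']$.
\end{proof}

\section{The arithmetical closure of a real}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $A_z$ be the set of reals arithmetical in $z$. It is an $\omega$-model of
$\ACA$. Let $\Phi(x)$ be a formula of second order arithmetic whose only free
variable $x$ ranges over plays. Consider the auxiliary game in which each move
is a pair of numbers, and I wins a play $w$ iff
$\langle\omega;A_w\rangle\models\Phi(x)$, where $x$ is the sequence of first
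components of $w$. The $\omega$th jump of $w$ uniformly enumerates $A_w$, so
this game is Borel. By \cite{M75}, one of the players has a winning strategy
$\sigma_\Phi$.

Suppose that $z$ computes every $\sigma_\Phi$. The owner of $\sigma_\Phi$ can
play the game defined by $\Phi$ as follows: he consults $\sigma_\Phi$,
pretending that the second components of his opponent's moves are the digits of
$z$. This strategy is recursive in $z$. If $x\in A_z$ follows it, then the
corresponding auxiliary play $w$ computes $z$ and is recursive in $z\oplus x$.
Hence $A_w=A_z$. Therefore the strategy is winning in $A_z$, and
$A_z\models\Det^\ast$.

In particular, if $x$ does not occur in $\Phi$, then $\Phi$ is true in $A_z$
iff $\sigma_\Phi$ belongs to I. So the set $t$ of sentences true in $A_z$ is
the same for all such $z$. Choose $z$ that also computes $t$. Every set
definable in $A_z$ without parameters is recursive in $t$, so
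$A_z\models\CA^\ast$.
\end{proof}

\section{Good strategies}\label{good}

We turn to Theorem~\ref{t2}. In Sections \ref{good}--\ref{mix} we fix a
lightface game whose payoff set for I is $\Sigma^1_1$, and \textbf{we assume
that II has no winning strategy in $\rL$}. All strategies in these sections are
strategies of I.

By the normal form theorem, there are relations $R_p$ on $\lh(p)$, depending
recursively on the position $p$ and increasing with $p$, such that II wins a
play $x$ iff the relation $R_x=\bigcup_nR_{x\restriction n}$ on $\omega$ is
well-founded. Put
\[
C_\alpha=\{x:|R_x|\le\alpha\}.
\]
A strategy $\sigma$ is \emph{$\alpha$-good} if no play in $C_\alpha$ follows
$\sigma$. Let $Z(\sigma,\alpha)$ be the tree of pairs $\langle p,r\rangle$ such
that $p$ follows $\sigma$ and $r:\lh(p)\to\alpha$ is increasing with respect to
$R_p$. We order it by reverse proper extension. Then $\sigma$ is $\alpha$-good
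iff $Z(\sigma,\alpha)$ is well-founded. Thus goodness is absolute between
generic extensions.

\begin{lemma}\label{ex}
If $\alpha$ is countable in a generic extension of $\rL$, then this extension
contains an $\alpha$-good strategy.
\end{lemma}

\begin{proof}
By Shoenfield absoluteness, II has no winning strategy in the extension. So II
cannot force the play into the Borel set $C_\alpha$. Apply Borel determinacy.
\end{proof}

We need a $\beta$-model with a strategy that is good for all ordinals of the
model. Lemma~\ref{ex} alone does not allow a compactness argument: for fixed
$\alpha$, the rank of $Z(\sigma,\alpha)$ for a $\beta$-good $\sigma$ might have
to grow with $\beta$, and then the tree would be ill-founded in the limit. The
next theorem removes this obstacle.

\begin{theorem}\label{key}
There is a function $h:\Ord\to\Ord$, definable in $\rL$ uniformly in the game,
with the following property. For every ordinal $\beta$, some generic extension
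of $\rL$ contains a strategy $\tau$ such that
\[
|Z(\tau,\alpha)|\le h(\alpha)\quad\text{for all }\alpha<\beta.
\]
\end{theorem}

During a play $x$, the strategy $\tau$ will build another strategy $\sigma$ and
obey it. If $|R_x|=\alpha<\beta$, then $\sigma$ will turn out to be generic for
a forcing that adds an $\alpha$-good strategy, and the size of this forcing
will be bounded in terms of $\alpha$ alone.

\section{Forcing trees and their types}

\textbf{In this section we work in $\rL$.} For each ordinal $\gamma$ let
$S_\gamma$ be a copy of the collapse tree $(\omega+\gamma)^{<\omega}$, with
root $o_\gamma$. The copies are disjoint, and their elements $u,v,w$ are called
\emph{nodes}. The notation $u\subseteq v$ implies that $u,v$ lie in the same
tree.

By Lemma~\ref{ex}, let $\dot\sigma_\gamma$ be the $<_{\rL}$-least
$S_\gamma$-name for a $\gamma$-good strategy. For $u\in S_\gamma$ let $e(u)$ be
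the longest sequence of length $\le\lh(u)$ that $u$ forces to be an initial
segment of $\dot\sigma_\gamma$. If a chain in $S_\gamma$ meets all dense open
sets in $\rL$, then the union of its labels $e(u)$ is a $\gamma$-good strategy.

For nodes $u,v$, possibly in different trees, define by recursion on $\xi$:
\begin{align*}
u\le_\xi v\ &\text{ iff }\ e(u)\subseteq e(v)\ \text{ and }\
\forall\eta<\xi\ \forall v'\supseteq v\ \exists u'\supseteq u\
(v'\le_\eta u');\\
\tp_\xi(u)&=\bigl\langle e(u),\
\{\langle\eta,\tp_\eta(u')\rangle:\eta<\xi,\ u'\supseteq u\}\bigr\rangle.
\end{align*}

\begin{lemma}\label{bf}
\begin{enumerate}
\item[\rm(i)] The relations $\le_\xi$ are transitive and decrease as $\xi$
grows. If $u\subseteq v$ then $u\le_\xi v$.
\item[\rm(ii)] If $\tp_\xi(u)=\tp_\xi(v)$ then $u\le_\xi v$, and
$\tp_\eta(u)=\tp_\eta(v)$ for all $\eta\le\xi$.
\item[\rm(iii)] For each $\xi$, the types $\tp_\xi(u)$ of all nodes form a set.
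\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $\xi$. If $u\subseteq v$, take $u'=v'$ in the definition.
Suppose that $u\le_\xi v\le_\xi w$, $\eta<\xi$ and $w'\supseteq w$. Choose
$v'\supseteq v$ with $w'\le_\eta v'$, and then $u'\supseteq u$ with
$v'\le_\eta u'$. This gives $w'\le_\eta u'$. In (ii), for $v'\supseteq v$ take
$u'\supseteq u$ of the same $\eta$-type. Claim (iii) follows by Power Set and
Replacement. The remaining assertions are immediate from the definitions.
\end{proof}

\section{True stages}

Each $C_\alpha$ is obtained from basic open sets by complements and unions,
according to a code in $\rL$. Listing the intermediate sets for $C_0,C_1,\dots$
in turn, we get in $\rL$ a definable sequence of sets $J_\xi\subseteq\xi$,
$\xi\ge\omega$, and a strictly increasing function $d:\Ord\to\Ord$, such that
the following holds in every generic extension. If $Q_n$ is the set of plays
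extending the $n$th position, and
\[
Q_\xi=\bigcup_{\eta\in J_\xi}(\omega^\omega\smallsetminus Q_\eta)
\quad\text{for }\xi\ge\omega,
\]
then $C_\alpha=Q_{d(\alpha)}$ for all $\alpha$.

\textbf{Now work in any generic extension, and fix an ordinal $\Lambda$ and an
injection $k:\Lambda\to\omega$.}

\begin{definition}\label{ts}
We define relations $\pr_\xi$ on positions and sets $U_\xi$ of positions, by
recursion on $\xi\le\Lambda$. For $\xi<\Lambda$, call $p$
\emph{$\xi$-protected} if it has at most $k(\xi)$ proper
$\pr_\xi$-predecessors.
\begin{itemize}
\item[--] $\pr_0$ is $\subseteq$. For limit $\lambda$, $\pr_\lambda$ is the
intersection of all $\pr_\xi$, $\xi<\lambda$.
\item[--] $p\pr_{\xi+1}q$ iff $p\pr_\xi q$ and at least one of the following
holds: $p$ is $\xi$-protected, $p\in U_\xi$, $q\notin U_\xi$.
\item[--] $U_n$, for $n<\omega$, consists of all extensions of the $n$th
position.
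\item[--] For $\xi\ge\omega$, $p\in U_\xi$ iff there is $\eta\in J_\xi$ such
that $p$ is not $\eta$-protected and $p\notin U_\eta$.
\end{itemize}
\end{definition}

Informally, $p\in U_\xi$ means that at $p$ we guess that the play will belong
to $Q_\xi$. Note that $\pr_\xi$ and $U_\xi$ depend only on
$k{\restriction}\xi$.

\begin{lemma}\label{tree}
\begin{enumerate}
\item[\rm(i)] $\pr_\xi$ is a partial order with least element $\varnothing$. If
$p,p'\pr_\xi q$ and $p\subseteq p'$, then $p\pr_\xi p'$.
\item[\rm(ii)] $U_\xi$ is closed upward under $\pr_\xi$.
\item[\rm(iii)] If $p\pr_\xi p'\pr_\xi q$ and $p\pr_{\xi+1}q$, then
$p\pr_{\xi+1}p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction. By (i), the set of $\xi$-protected positions
contains $\varnothing$ and is closed downward under $\pr_\xi$.

Claim (ii) is clear for finite $\xi$. Let $\eta\in J_\xi$ witness $p\in U_\xi$,
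and let $p\pr_\xi q$. Then $p\pr_{\eta+1}q$, so $q\notin U_\eta$. Also $q$ is
not $\eta$-protected. Thus $q\in U_\xi$.

In (iii), if $p$ is neither $\xi$-protected nor in $U_\xi$, then
$q\notin U_\xi$, and so $p'\notin U_\xi$ by (ii).

Claim (i) is clear at $0$ and at limits. For transitivity at $\xi+1$, let
$p\pr_{\xi+1}p'\pr_{\xi+1}q$, where $p$ is neither $\xi$-protected nor in
$U_\xi$. Then the same is true of $p'$, and hence $q\notin U_\xi$. The second
assertion of (i) at $\xi+1$ follows from the one at $\xi$ and (iii).
\end{proof}

Given a play $x$, we define the sets $X_\xi$ of its \emph{$\xi$-true stages}.
Let $X_0$ consist of all $x{\restriction}n$, and take intersections at limits.
If $X_\xi\cap U_\xi=\varnothing$, put $X_{\xi+1}=X_\xi$. Otherwise let
$X_{\xi+1}$ consist of those $p\in X_\xi$ which are $\xi$-protected or belong
to $U_\xi$.

\begin{lemma}\label{true}
For $\xi\le\Lambda$, the set $X_\xi$ is an infinite $\pr_\xi$-chain, closed
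downward under $\pr_\xi$. Moreover, $x\in Q_\xi$ iff
$X_\xi\cap U_\xi\ne\varnothing$.
\end{lemma}

\begin{proof}
By induction, the definitions show that $X_\xi$ is a downward closed chain. So
its $\xi$-protected elements are exactly its first $k(\xi)+1$ elements. A
successor step removes only finitely many elements, by Lemma~\ref{tree}(ii).
Let $\lambda$ be a limit and $n<\omega$. As $k$ is injective, there is
$\eta<\lambda$ such that $k(\xi)\ge n$ whenever $\eta\le\xi<\lambda$. The first
$n$ elements of $X_\eta$ are protected at all these steps, so they belong to
$X_\lambda$. Thus $X_\lambda$ is infinite.

The last claim is now clear for finite $\xi$. Let $\xi\ge\omega$. If
$p\in X_\xi\cap U_\xi$, with witness $\eta\in J_\xi$, then $p\in X_{\eta+1}$
although $p$ is neither $\eta$-protected nor in $U_\eta$. Hence
$X_\eta\cap U_\eta=\varnothing$. By induction $x\notin Q_\eta$, so
$x\in Q_\xi$. Conversely, let $x\notin Q_\eta$ for some $\eta\in J_\xi$. Then
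$X_\eta\cap U_\eta=\varnothing$, so all but finitely many elements of
$X_\xi\subseteq X_\eta$ belong to $U_\xi$.
\end{proof}

\section{Mixing the strategies}\label{mix}

This section proves Theorem~\ref{key}. By Lemma~\ref{bf}(iii) and Replacement
in $\rL$, for each $\alpha$ there is a least ordinal $b(\alpha)$ such that
every type $\tp_{d(\alpha)+1}(o_\gamma)$ with $\gamma\ge\alpha$ already occurs
for some $\gamma\in[\alpha,b(\alpha)]$.

Fix $\beta$. Put $\gamma(\beta)=\beta$, and for $\alpha<\beta$ choose
$\gamma(\alpha)$ so that
\begin{equation}\label{e1}
\alpha\le\gamma(\alpha)\le b(\alpha)\quad\text{and}\quad
\tp_{d(\alpha)+1}(o_{\gamma(\alpha)})=\tp_{d(\alpha)+1}(o_\beta).
\end{equation}
Pass to a collapse extension that contains an injection $k:d(\beta)\to\omega$
and, for each $\alpha\le\beta$, an enumeration in type $\omega$ of all
constructible dense open subsets of $S_{\gamma(\alpha)}$. Apply
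Definition~\ref{ts} with $\Lambda=d(\beta)$.

For a position $q$, let $a(q)$ be the least $\alpha<\beta$ with
$q\in U_{d(\alpha)}$, or $\beta$ if there is none. Put $c(q)=d(a(q))$. By
Lemma~\ref{tree}(ii), if $p\pr_\xi q$ and $c(p)\le\xi$, then $c(q)\le c(p)$.
Consequently, whenever $p\pr_\xi q$, we have
\begin{equation}\label{e2}
\xi\le c(q)\Rightarrow\xi\le c(p),\qquad \xi<c(q)\Rightarrow\xi<c(p).
\end{equation}

\begin{lemma}\label{lab}
One can assign a node $\ell(q)$ to every position $q$ so that
\begin{enumerate}
\item[\rm(a)] $\ell(q)\in S_{\gamma(a(q))}$, the node $\ell(q)$ belongs to the
first $\lh(q)$ sets in the enumeration chosen for $a(q)$, and $e(\ell(q))$ is
defined at $q$;
\item[\rm(b)] if $p\pr_\xi q$ and $\xi\le c(q)$, then
$\ell(p)\le_\xi\ell(q)$;
\item[\rm(c)] if $p\pr_{c(q)}q$ and $c(p)=c(q)$, then
$\ell(p)\subseteq\ell(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
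We use induction on $\lh(q)$. Every node of $S_{\gamma(a(q))}$ has an extension
satisfying (a). This settles the case $q=\varnothing$.

Let $q\ne\varnothing$ and $c=c(q)$. For $\xi\le c$ let $p_\xi$ be the longest
proper $\pr_\xi$-predecessor of $q$. The length of $p_\xi$ does not increase
with $\xi$. List the distinct values as $p^0\subset\dots\subset p^m$. Since we
took intersections at limits, there is a largest $\xi_i\le c$ with
$p^i\pr_{\xi_i}q$. Then $p^i=p_{\xi_i}$ and $c=\xi_0>\xi_1>\dots>\xi_m$.

Let $1\le i\le m$. Lemma~\ref{tree}(i),(iii) gives
$p^{i-1}\pr_{\xi_i+1}p^i$, and $\xi_i+1\le c(p^i)$ by \eqref{e2}. So the
inductive hypothesis (b) yields
\[
\ell(p^{i-1})\le_{\xi_i+1}\ell(p^i).
\]
Put $v_m=\ell(p^m)$. Going backwards, use this relation to choose
$v_{i-1}\supseteq\ell(p^{i-1})$ with $v_i\le_{\xi_i}v_{i-1}$. By
Lemma~\ref{bf}(i),
\begin{equation}\label{e3}
\ell(p^i)\le_{\xi_i}v_0\quad\text{for all }i\le m.
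\end{equation}
We have $c(p^0)\ge c$ by \eqref{e2}, so there are two cases.

\emph{Case 1:} $c(p^0)=c$. Then $v_0\in S_{\gamma(a(q))}$. Let $\ell(q)$ be an
extension of $v_0$ satisfying (a). If $p\ne q$ is as in (c), then
$p\pr_cp^0$, and hence
$\ell(p)\subseteq\ell(p^0)\subseteq v_0\subseteq\ell(q)$.

\emph{Case 2:} $c(p^0)>c$. By \eqref{e1} and Lemma~\ref{bf}(ii), the roots
$o_{\gamma(a(q))}$ and $o_{\gamma(a(p^0))}$ have the same $(c+1)$-type, so that
$o_{\gamma(a(q))}\le_{c+1}o_{\gamma(a(p^0))}$. Hence there is
$w\in S_{\gamma(a(q))}$ with $v_0\le_cw$. Let $\ell(q)$ be an extension of $w$
satisfying (a). Every proper $\pr_c$-predecessor $p$ of $q$ satisfies
$p\pr_cp^0$, and so $c(p)>c$ by \eqref{e2}. Thus (c) holds trivially.

In both cases $v_0\le_c\ell(q)$. To check (b), let $p\pr_\xi q$, $p\ne q$,
$\xi\le c$. Then $p\pr_\xi p_\xi=p^i$ for some $i$ with $\xi\le\xi_i$, and
$\xi\le c(p^i)$ by \eqref{e2}. The inductive hypothesis and \eqref{e3} give
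$\ell(p)\le_\xi\ell(p^i)\le_\xi v_0\le_\xi\ell(q)$.
\end{proof}

Put $e_q=e(\ell(q))$. By (b) with $\xi=0$, $p\subseteq q$ implies
$e_p\subseteq e_q$. Define
\[
\tau(q)=e_q(q).
\]
To bound the ranks, we isolate the part of the construction that is responsible
for a given $\alpha$. The next definition does not mention $\beta$.

\begin{definition}
An \emph{$\alpha$-certificate} for a strategy $\tau$ consists of:
\begin{enumerate}
\item[(1)] an injection $k:d(\alpha)\to\omega$; it determines, as above, the
set $E=\bigcup_{\alpha'\le\alpha}U_{d(\alpha')}$ and the functions $a,c$ on
$E$;
\item[(2)] for each $\alpha'\le\alpha$, an ordinal
$\gamma(\alpha')\in[\alpha',b(\alpha')]$ and an enumeration in type $\omega$ of
all constructible dense open subsets of $S_{\gamma(\alpha')}$;
\item[(3)] a $\subseteq$-monotone map $q\mapsto e_q$ from positions to finite
initial segments of strategies, with $\tau(q)=e_q(q)$ for all $q$;
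\item[(4)] a map $\ell$ on $E$ such that $e(\ell(q))=e_q$, and (a), (c) of
Lemma~\ref{lab} hold for positions in $E$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cert}
In any generic extension, a strategy with an $\alpha$-certificate is
$\alpha$-good.
\end{lemma}

\begin{proof}
Suppose that $x\in C_\alpha$ follows such a strategy $\tau$. Let
$\alpha'=|R_x|\le\alpha$ and $\xi=d(\alpha')$. By Lemma~\ref{true}, $X_\xi$ is
disjoint from $U_{d(\alpha'')}$ for all $\alpha''<\alpha'$, and it meets
$U_\xi$. So $a(q)=\alpha'$ for all but finitely many $q\in X_\xi$.

By (a) and (c), the corresponding nodes $\ell(q)$ form a chain in
$S_{\gamma(\alpha')}$ that meets all constructible dense open sets. Therefore
$\sigma=\bigcup_{q\subset x}e_q$ is a $\gamma(\alpha')$-good strategy. By (3),
$\sigma(q)=\tau(q)$ for all $q\subset x$, so $x$ follows $\sigma$. But
$x\in C_{\alpha'}\subseteq C_{\gamma(\alpha')}$, a contradiction.
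\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
The graphs of $\tau$ and of all the maps in an $\alpha$-certificate are subsets
of a fixed set in $\rL$, which depends only on $\alpha$. Introduce an atom for
each potential element of each graph. By recursion on $\xi$, the statements
$p\pr_\xi q$ and $p\in U_\xi$ are infinitary formulas in these atoms. All
quantifiers in (1)--(4) range over fixed sets in $\rL$. Hence ``the atoms
describe a strategy $\tau$ and an $\alpha$-certificate for it'' is an
infinitary formula $\varphi_\alpha$. The relation $Z(\tau,\alpha)$ is defined
by an array in the same atoms.

Let $\nu$ be the least infinite cardinal of $\rL$ such that $\rL_\nu$ contains
this formula and this array, and put $h(\alpha)=\nu^+$. By Lemmas \ref{cert}
and \ref{bd}, $|Z(\tau,\alpha)|\le h(\alpha)$ whenever $\tau$ has an
$\alpha$-certificate. The strategy constructed above for $\beta$ has an
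$\alpha$-certificate for every $\alpha<\beta$, obtained by restriction.
\end{proof}

\section{The forcing and the generic extension}

\textbf{We return to $\rL$.} From now on, the atoms are ``$n\in\dot x_i$'',
where $n,i<\omega$, and the $\dot x_i$ are called \emph{variables}.
Arithmetical statements about the variables are identified with infinitary
formulas.

Enumerate the lightface $\Sigma^1_1$ games. If II has no winning strategy in
the $n$th game, let $\theta^n_\alpha$ be the infinitary formula
\[
\text{``$\dot x_0$ codes a strategy $\tau$ with
$|Z(\tau,\alpha)|\le h(\alpha)$''}
\]
for that game. Let $\Theta$ be the class of all these pairs
$\langle n,\theta^n_\alpha\rangle$, and let $\Con$ be the class of consistent
formulas. Fix a limit cardinal $\delta$ of uncountable cofinality such that
$\theta^n_\alpha\in\rL_\delta$ whenever $\alpha<\delta$, and the structure
\[
\gA=\langle\rL_\delta;\in,\Con\cap\rL_\delta,\Theta\cap\rL_\delta\rangle
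\]
is admissible. Such a $\delta$ exists by Reflection: any $\delta$ of
uncountable cofinality with $\rL_\delta\prec_{\Sigma_m}\rL$, for a sufficiently
large fixed $m$, will do. Every constructible subset of an element of
$\rL_\delta$ belongs to $\rL_\delta$.

A \emph{$\delta$-formula} is an infinitary formula in $\rL_\delta$ with
finitely many variables.

\begin{definition}
A \emph{condition} is a set $F$ of $\delta$-formulas such that
\begin{itemize}
\item[--] $F$ is $\Sigma_1$ over $\gA$, with parameters;
\item[--] only finitely many variables occur in $F$;
\item[--] $F\cap\rL_\nu$ is consistent for every $\nu<\delta$.
\end{itemize}
A larger condition is stronger. We write $F\vdash\varphi$ if, for some
$\nu<\delta$, every solution of $F\cap\rL_\nu$ satisfies $\varphi$.
\end{definition}

For a condition $F$ and a $\delta$-formula $\varphi$, the set
$F\cup\{\varphi\}$ is a condition iff $F\nvdash\neg\varphi$. The relation
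$F\vdash\varphi$ is $\Sigma_1$ over $\gA$, since it says that
$\bigwedge f\wedge\neg\varphi\notin\Con$ for some $f\subseteq F$ in
$\rL_\delta$. The union of two conditions with no common variable is a
condition.

Let $G$ be generic over $\rL$ for this forcing. Put
\[
x_i=\{n:\text{``$n\in\dot x_i$''}\in{\textstyle\bigcup G}\},
\qquad M=\{x_i:i<\omega\}.
\]
By density, every condition has a \emph{copy} in $G$, that is, an image under a
permutation of the variables. We call a formula \emph{true} if the reals $x_i$
satisfy it.

\begin{lemma}\label{truth}
A $\delta$-formula is true iff it belongs to $\bigcup G$. A condition belongs
to $G$ iff all its formulas are true.
\end{lemma}

\begin{proof}
Exactly one of $\varphi,\neg\varphi$ belongs to $\bigcup G$, by density. So in
the induction on formulas it remains to consider
$\varphi=\bigwedge_{s\in I}\varphi_s$. If $\varphi\in\bigcup G$, then no
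$\neg\varphi_s$ is in $\bigcup G$, so all $\varphi_s$ are. Now let $F$ be any
condition containing $\neg\varphi$. If $F\vdash\varphi_s$ for all $s$, then
$F\vdash\varphi$ by $\Sigma_1$ Collection in $\gA$, which is impossible. So
some $F\cup\{\neg\varphi_s\}$ is a condition. By density,
$\neg\varphi\in\bigcup G$ implies $\neg\varphi_s\in\bigcup G$ for some $s$.

If all formulas of a condition $F$ are true, then $F\cup F'$ is a condition for
every $F'\in G$. Hence $F\in G$ by genericity.
\end{proof}

\begin{lemma}\label{dich}
Let $R$ be a relation on $\omega$ defined arithmetically from finitely many
variables. Let $F$ be a condition, and let $\dot x_j$ occur neither in $F$ nor
in $R$. Then either $F\vdash|R|\le\alpha$ for some $\alpha<\delta$, or
\[
F\cup\{\text{``$\dot x_j$ codes an infinite $R$-descending sequence''}\}
\]
is a condition.
\end{lemma}

\begin{proof}
Suppose that the second alternative fails. As $\dot x_j$ is a new variable,
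there is $\nu<\delta$ such that $R$ is well-founded under every solution of
$F\cap\rL_\nu$. Apply Lemma~\ref{bd} and the fact that $\delta$ is a limit
cardinal.
\end{proof}

\section{The model}

We verify that $M$ satisfies Theorem~\ref{t2}.

\medskip
\textbf{Part 1:} \emph{$M$ is a $\beta$-model that contains all constructible
reals and a well-order of every type $\alpha<\delta$. Every well-founded
relation in $M$ has rank $<\delta$.}

If $r\in\rL$ and $\omega\le\alpha<\delta$, then ``$\dot x_0=r$'' and
``$\dot x_0$ codes a well-order of type $\alpha$'' are consistent
$\delta$-formulas, so they have true copies. Any condition can be extended by a
formula that defines a new variable arithmetically from given ones. So $M$ is
closed under arithmetical definitions, and each element of $M$ equals $x_j$ for
infinitely many $j$.

By Lemma~\ref{dich} and density, every relation in $M$ either has rank
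$<\delta$ or has an infinite descending sequence in $M$. Hence $M$ is correct
about well-foundedness. By the normal form theorem, it is a $\beta$-model.

\medskip
\textbf{Part 2:} \emph{$M$ satisfies $\CA^\ast$ and $\AC^\ast$.}

Permutations of the variables that belong to $\rL$ induce automorphisms of the
forcing, and they do not change $M$. Any condition is compatible with a copy of
any other. So each statement ``$M\models\Phi$'', where $\Phi$ is a sentence, is
decided by the empty condition. By the definability of forcing, every real
definable in $M$ without parameters is constructible, and hence belongs to $M$.
This proves $\CA^\ast$.

Suppose that $M\models\forall n\,\exists x\,\Phi(n,x)$. Choose in $\rL$
conditions $F_n$ forcing $M\models\Phi(n,\dot x_0)$. In $F_n$, replace each
atom ``$m\in\dot x_i$'' by ``$\langle n,i,m\rangle\in\dot x_0$'', and let $F$
be the union of the resulting sets. Since $\delta$ has uncountable cofinality
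in $\rL$, the sequence of the definitions of the $F_n$, with their parameters,
belongs to $\rL_\delta$. So $F$ is $\Sigma_1$ over $\gA$. Different $n$ use
disjoint sets of atoms, so $F$ is a condition.

A copy of $F$ in $G$ gives a real $y\in M$ whose sections
$y_{ni}=\{m:\langle n,i,m\rangle\in y\}$ satisfy $F_n$, for each $n$. Fix $n$.
By Part 1 there is a permutation $\pi$ of finite support such that
$x_{\pi(i)}=y_{ni}$ for $i=0$ and for all $\dot x_i$ occurring in $F_n$. Then
$\pi F_n\in G$ by Lemma~\ref{truth}, so $M\models\Phi(n,y_{n0})$. The sequence
$\langle y_{n0}\rangle_{n<\omega}$ is coded in $M$. This proves $\AC^\ast$.

\medskip
\textbf{Part 3:} \emph{$M$ satisfies $\Det(\Sigma^1_1)$.}

Consider the $n$th game. If II has a winning strategy in $\rL$, then this
strategy belongs to $M$ and is winning there, by $\Pi^1_1$ absoluteness.

Otherwise $\{\theta\in\rL_\delta:\langle n,\theta\rangle\in\Theta\}$ is a
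condition, by Theorem~\ref{key}. A copy of it in $G$ gives a strategy
$\tau\in M$ that is $\alpha$-good for all $\alpha<\delta$. Let $x\in M$ follow
$\tau$. If $R_x$ were well-founded, then by Part 1 we would have
$x\in C_\alpha$ for some $\alpha<\delta$, contrary to goodness. So I wins $x$,
and this is true in $M$ as well.

\medskip
The remaining two parts rest on the following lemma.

\begin{lemma}\label{dom}
Let $R(z,x)$ and $R'(z,x)$ be relations on $\omega$ defined arithmetically from
$z,x$. Suppose that $z\in M$ and that, for all $x\in M$, if $R(z,x)$ is
well-founded then so is $R'(z,x)$. Then there is a function
$g:\delta\to\delta$, $\Sigma_1$ over $\gA$, such that for all $x\in M$ and
$\alpha<\delta$,
\[
|R(z,x)|\le\alpha\ \Rightarrow\ |R'(z,x)|\le g(\alpha).
\]
Moreover, there are ordinals $\lambda_0,\lambda_1<\delta$, closed under $g$ and
under $\alpha\mapsto\alpha+\omega$, whose cofinalities in $\rL$ are $\omega$
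and $\omega_1^{\rL}$ respectively.
\end{lemma}

\begin{proof}
Let $z=x_i$, and let $F\in G$ force the hypothesis about $\dot x_i$. Take
$j\ne i$ such that $\dot x_j$ does not occur in $F$. Write $R,R'$ for
$R(\dot x_i,\dot x_j)$, $R'(\dot x_i,\dot x_j)$. For each $\alpha<\delta$ there
is $\alpha'<\delta$ with
\begin{equation}\label{e4}
F\vdash(|R|\le\alpha\Rightarrow|R'|\le\alpha').
\end{equation}
Indeed, this is trivial if $F\cup\{|R|\le\alpha\}$ is not a condition. If it is
a condition, then it forces $R'$ to be well-founded, so the first alternative
of Lemma~\ref{dich} holds for it and $R'$.

The relation \eqref{e4} is $\Sigma_1$ over $\gA$. Taking $<_{\rL}$-least
witnesses, we uniformize it by a $\Sigma_1$ function $g$. The formulas of $F$
are true and do not mention $\dot x_j$. Hence the implication in \eqref{e4}
holds for $z$ and every value of $\dot x_j$.

By $\Sigma_1$ recursion in $\gA$, there is a continuous increasing sequence in
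$\rL_\delta$, of length $\omega_1^{\rL}+1$, of ordinals closed under $g$ and
under $\alpha\mapsto\alpha+\omega$. Take its terms with indices $\omega$ and
$\omega_1^{\rL}$.
\end{proof}

\textbf{Part 4:} \emph{$0^\#$ does not exist in $M$.}

We use the definition of $0^\#$ as a remarkable (including unbounded)
Ehrenfeucht--Mostowski theory $z$ such that the model $N(z,x)$, generated by
indiscernibles ordered as $x$, is well-founded for every countable well-order
$x$. Suppose that $z$ has this property in $M$. By Part 1, $N(z,\alpha)$ is
well-founded for all $\alpha<\delta$. As usual \cite[\S\,9]{Ka}, there is then
a continuous increasing sequence
$\langle\iota_\alpha\rangle_{\alpha<\delta}$ such that, for limit $\alpha$, the
model $N(z,\alpha)$ is isomorphic to $\rL_{\iota_\alpha}$, with indiscernibles
$\iota_\eta$, $\eta<\alpha$.

If $x$ codes a linear order of $\omega$, let $R(z,x)$ be this order and let
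$R'(z,x)$ be the order of the ordinals of $N(z,x)$. Otherwise let both be
empty. Lemma~\ref{dom} gives $\iota_\alpha\le g(\alpha)$ for all limit
$\alpha<\delta$. By continuity, $\iota_{\lambda_0}=\lambda_0$ and
$\iota_{\lambda_1}=\lambda_1$. Take a limit ordinal $\alpha<\delta$ above
$\lambda_0^+$ and $\lambda_1^+$. Then $\lambda_0,\lambda_1$ are indiscernible
in $\rL_{\iota_\alpha}$, but only one of them has cofinality $\omega$ there.
This is a contradiction.

\medskip
\textbf{Part 5:} \emph{an $(\omega+2)$-$\Pi^1_1$ game is undetermined in $M$.}

A lightface $\alpha$-$\Pi^1_1$ set is given by a decreasing, uniformly
$\Pi^1_1$ sequence $\langle A_i\rangle_{i<\alpha}$. Putting
$A_\alpha=\varnothing$, it consists of those $x$ for which the least $i$ with
$x\notin A_i$ is odd.

We use a variant of Solovay's club game, see \cite[\S\,28]{Ka}. The moves of I
code relations $w_0,w_2,w_4,\dots$ and $w_\omega$ on $\omega$, and the moves of
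II code $w_1,w_3,\dots$. If some $w_i$, $i\le\omega$, is ill-founded, then the
owner of the first such relation loses. Otherwise let
$\lambda=\sup_{n<\omega}|w_n|$. In this case I wins iff
\begin{equation}\label{e5}
\rL_{|w_\omega|}\text{ contains a cofinal map }\omega\to\lambda.
\end{equation}
For $i\le\omega$ let $A_i$ say that all $w_j$, $j\le i$, are well-founded. Let
$A_{\omega+1}$ be the part of $A_\omega$ where \eqref{e5} fails. As \eqref{e5}
is $\Delta^1_1$ on well-founded codes, these sets are uniformly $\Pi^1_1$. So
the payoff set of I is $(\omega+2)$-$\Pi^1_1$, and it is absolute for $M$.

Suppose that $z\in M$ is a winning strategy in $M$ for one of the players. Let
$x$ code a sequence of moves of the opponent, together with an index $n<\omega$
that belongs to the owner of $z$. In the resulting play, let $R(z,x)$ be the
disjoint union of the $w_i$, $i<n$, and let $R'(z,x)=w_n$. Since $z$ is
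winning, Lemma~\ref{dom} applies and gives $g,\lambda_0,\lambda_1$.

Let $\lambda$ be $\lambda_0$ or $\lambda_1$. Using a well-order of type
$\lambda$ in $M$, the opponent can play, within $M$, so that the ranks of his
relations $w_n$, $n<\omega$, are below $\lambda$ and cofinal in $\lambda$. As
$\lambda$ is closed under $g$, induction on $n$ shows that $|w_n|<\lambda$ for
all $n<\omega$. Thus $\sup_n|w_n|=\lambda$.

If $z$ belongs to I, let II do this with $\lambda=\lambda_1$. Then either
$w_\omega$ is ill-founded or \eqref{e5} fails, so I loses. If $z$ belongs to
II, let I do this with $\lambda=\lambda_0$, and play $w_\omega$ of rank
$\lambda_0^+<\delta$. Then \eqref{e5} holds, so II loses. Both cases contradict
the choice of $z$. Theorem~\ref{t2} is proved.\qed

\section{Remarks and questions}

Our model does not satisfy $\CA(\mathbf\Sigma^1_1)$ with parameters. Indeed,
the formulas ``$\dot x_0$ codes a linear order with an initial segment of type
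$\alpha$'', $\alpha<\delta$, form a condition. So $M$ contains a linear order
whose well-ordered part has type at least $\delta$, and that part cannot belong
to $M$. Thus we leave open the case of the stronger base theory considered in
\cite{KL}.

\begin{problem}
Does $\pas+\CA(\mathbf\Sigma^1_2)+\Det(\Sigma^1_1)$ prove that $0^\#$ exists?
What about $\CA(\mathbf\Sigma^1_1)$ in place of $\CA(\mathbf\Sigma^1_2)$?
\end{problem}

\begin{problem}
What is the least $\alpha$ such that lightface $\alpha$-$\Pi^1_1$ determinacy
is unprovable in $\ATR+\Det(\Sigma^1_1)$? By Theorem~\ref{t2} it is at most
$\omega+2$.
\end{problem}

\begin{problem}
What is the consistency strength of $\pas+\ATR+\Det^\ast$? With $\ACA$ in place
of $\ATR$, it is below that of $\ZFC$ by Theorem~\ref{t1}.
\end{problem}

\end{document}
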